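\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\1}{\mathbf{1}}

\title[Monotonicity and shapes of magnitude functions]
{Monotonicity up to dilation and the possible shapes of magnitude functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

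\begin{abstract}
The conjecture that metric spaces of negative type have monotonically increasing magnitude functions was recently disproved. We determine what remains of it for subsets of normed spaces. In any $n$-dimensional normed space of negative type, we prove $\Mag(tX) \ge \Mag(X)$ for all compact $X$ and all $t \ge 12n$, and the order $n$ is optimal. The proof also shows that magnitude dimension equals Minkowski dimension in these spaces. When the dimension is unrestricted, we classify the limits of constant multiples of magnitude functions. Finite subsets of $\ell_1$ produce every positive continuous function, while finite subsets of Euclidean spaces produce exactly those $F$ for which $tF(t)$ is monotonically increasing. Finally, we answer a question of Meckes: a compact subset of $L_1$ can have a finite and discontinuous magnitude function, whereas no subset of a Hilbert space can.
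\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:introduction}

The \textit{magnitude} of a finite metric space $X = (X, d)$, due to Leinster \cite{L}, is the number $\Mag(X) = \langle \1, Z_X^{-1}\1 \rangle$, where $Z_X = (e^{-d(x, y)})_{x, y \in X}$ and $\1$ is the all-ones vector. Write $tX = (X, td)$ for $t > 0$. If $X$ is of \textit{negative type}, then every $Z_{tX}$ is positive definite, so the \textit{magnitude function} $t \mapsto \Mag(tX)$ is defined on $(0, \infty)$. Taking the supremum over finite subsets extends it to infinite spaces of negative type \cite{M1}. The main examples are the subsets of $L_1 = L_1[0, 1]$, which include the subsets of the taxicab space $\ell_1^n$ and of the Euclidean space $\ell_2^n$.

Magnitude is meant to measure size, so it ought to grow when a space is enlarged. Leinster and Meckes \cite{LM1} conjectured that this is so for spaces of negative type. Pendyala \cite{Pen} found a counterexample with $14$ points. Gomi and Tsuji \cite{GT} found one with $12$ points, proved the conjecture for $4$ points, and settled its analogue for semimetric spaces. These counterexamples are detected by a Taylor expansion at $t = 0$. They do not tell us how far a magnitude function can be from monotone, nor which inequality should replace the conjecture.

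In the positive direction, Meckes \cite[\S\S5--6]{M2} proved for compact $X \subset \ell_2^n$ that
\begin{equation} \label{eq:Meckes}
t^{-1}\Mag(X) \le \Mag(tX) \le t^n \Mag(X) \qquad (t \ge 1).
\end{equation}
Using a deep theorem on capacities, he also showed that $\Mag(X)$ agrees, up to a factor depending on $n$, with the \textit{maximum diversity} $\Div(X)$, a variant of magnitude which does grow under dilation. Both results are specific to the Euclidean norm, and neither gives $\Mag(tX) \ge \Mag(X)$ for any $t > 1$. This leads to the following problem.

\begin{problem} \label{problem:main}
To what extent are the magnitude functions of subsets of $L_1$ and of Euclidean spaces monotonically increasing? What other constraints are there on their graphs?
\end{problem}

Our first result is that, in each finite dimension, the conjectured inequality holds once the dilation factor exceeds a threshold independent of $X$.

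\begin{thm} \label{thm:main_dilation}
The following statements hold.
\begin{itemize}
\item[(a)]
Let $X$ be a non-empty compact subset of an $n$-dimensional normed space of negative type. Then
$$
\Mag(X) \le \Div(tX) \le \Mag(tX)
$$
for all $t \ge 12n$. If $X \subset \ell_2^n$, then this holds for all $t \ge 16\sqrt{n}$.

\item[(b)]
There is $c > 0$ such that, for all sufficiently large $n$, some finite $X \subset \ell_1^n$ and some $t \ge cn$ satisfy $\Mag(tX) < \Mag(X)$.
\end{itemize}
\end{thm}

It follows from (a) that magnitude dimension and Minkowski dimension coincide for all compact subsets of finite-dimensional normed spaces of negative type (Corollary \ref{cor:dimension}). This was known for the Euclidean norm \cite{M2} and for sets of positive volume. Leinster and Meckes \cite[\S5]{LM1} asked whether it holds for all compact spaces of negative type, and in that generality it is false \cite{Pen}.

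Our second result answers Problem \ref{problem:main}, up to normalization, when the dimension is unrestricted. For $p \in \{ 1, 2 \}$, we call a continuous function $F : (0, \infty) \to (0, \infty)$ an \textit{$\ell_p$-shape} if there are finite sets $X_k \subset \ell_p^{n_k}$ and constants $c_k > 0$ such that
$$
c_k \Mag(tX_k) \longrightarrow F(t)
$$
uniformly on compact subsets of $(0, \infty)$. The constants have no effect on monotonicity. They remove inhomogeneous constraints such as $1 \le \Mag(2X) \le \Mag(X)^2$.

\begin{thm} \label{thm:main_shape}
Let $F : (0, \infty) \to (0, \infty)$ be continuous.
\begin{itemize}
\item[(a)]
$F$ is an $\ell_1$-shape.

\item[(b)]
$F$ is an $\ell_2$-shape if and only if $tF(t)$ is monotonically increasing.
\end{itemize}
\end{thm}

Monotonicity is understood in the weak sense throughout. By (a), the magnitude function of a finite space of negative type can follow any prescribed pattern of rises and falls on a compact interval. By (b), the left inequality in \eqref{eq:Meckes} is sharp for every $t$, and it is the only constraint on Euclidean shapes. In particular, the Euclidean threshold in Theorem \ref{thm:main_dilation} cannot be made independent of $n$.

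We deduce Theorem \ref{thm:main_shape} from an exact formula (Theorem \ref{thm:walk}). For every continuous-time random walk $(\Lambda_t)$ on $\Z$ with bounded jumps and non-zero mean, there is a compact set $X \subset L_1$ such that
$$
\Mag(tX) = \frac{1}{\Prob(\Lambda_t = 0)} \qquad \text{for all } t > 0.
$$
There is a similar formula in Hilbert space, in which the walk is observed at a random time. Return probabilities of non-symmetric walks turn out to be flexible enough to produce all the shapes.

The same construction settles a question on regularity. Meckes observed that \eqref{eq:Meckes} makes Euclidean magnitude functions continuous, and asked whether the magnitude function of every compact space of negative type is continuous on $(0, \infty)$ \cite[after Corollary 5.5]{M2}. This question concerns the dilates of a single space, and so differs from that of Hausdorff continuity, which is treated in \cite{Pen}.

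\begin{thm} \label{thm:main_continuity}
The following statements hold.
\begin{itemize}
\item[(a)]
The magnitude function of a non-empty subset of a Hilbert space is either identically infinite, or finite and locally Lipschitz on $(0, \infty)$.

\item[(b)]
There is a countable compact $X \subset L_1$ such that $\Mag(tX) \le e^t$ for all $t > 0$, with equality for $t < \pi$ and strict inequality at $t = \pi$.

\item[(c)]
There is a countable compact $X \subset L_1$ such that $\Mag(tX)$ is finite if and only if $t$ is an integer.
\end{itemize}
\end{thm}

Thus a magnitude function can even jump downwards. Part (c) refines the discovery in \cite{LM2} that a compact subset of $\ell_1$ can have infinite magnitude.

\bigskip

We collect the necessary background in \S\ref{sec:preliminary}. Theorem \ref{thm:main_dilation} is proved in \S\ref{sec:finite_dimension}. In \S\ref{sec:construction} we construct compact sets whose magnitude functions can be computed exactly. They are used to prove Theorem \ref{thm:main_shape} in \S\ref{sec:shape} and Theorem \ref{thm:main_continuity} in \S\ref{sec:continuity}.


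\section{Preliminaries}
\label{sec:preliminary}

All metric spaces are assumed to be non-empty, and all Hilbert spaces are real. The facts in this section are known.

\subsection{Magnitude and maximum diversity}

A metric space is of negative type if and only if $Z_{tY}$ is positive definite for every finite subset $Y$ and every $t > 0$. Hilbert spaces and $L_1$ are of negative type. A finite-dimensional normed space is of negative type if and only if it is linearly isometric to a subspace of $L_1$. For these facts, see \cite[\S3]{M1}. Every finite subset of $L_1$ embeds isometrically in some $\ell_1^n$ \cite{DL}.

\begin{dfn}
For a metric space $X$ of negative type, we put
\begin{equation} \label{eq:variational}
\Mag(X)
= \sup_{w \neq 0} \frac{\langle \1, w \rangle^2}{\langle w, Z_X w \rangle}
= \sup_{w} \big( 2\langle \1, w \rangle - \langle w, Z_X w \rangle \big),
\end{equation}
where $w$ runs over the finitely supported real vectors indexed by $X$. The \textit{maximum diversity} $\Div(X)$ is obtained by restricting to $w$ with non-negative entries.
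\end{dfn}

For compact $X$ these agree with the definitions in \cite{M1,M2}. For finite $X$ the suprema in \eqref{eq:variational} are attained at the \textit{weighting} $w = Z_X^{-1}\1$. Clearly $1 \le \Div(X) \le \Mag(X)$, both quantities increase under inclusion, and neither changes when $X$ is replaced by a dense subset.

\begin{lem} \label{lem:diversity}
If $X$ is finite, then there is $\mu \in [0, \infty)^X$ such that $\langle \1, \mu \rangle = \Div(X)$ and every entry of $Z_X\mu$ is at least $1$.
\end{lem}

\begin{proof}
Let $\mu$ maximize $2\langle \1, \mu \rangle - \langle \mu, Z_X\mu \rangle$ on $[0, \infty)^X$. The partial derivatives at $\mu$ are non-positive, which gives the second claim. Varying $\mu$ by scalar multiples gives $\langle \mu, Z_X\mu \rangle = \langle \1, \mu \rangle$, and hence the first.
\end{proof}

The next lemma is a form of \cite[Theorem 4.1]{M2}. We set $\min \emptyset = \infty$.

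\begin{lem} \label{lem:interpolation}
Let $\Phi$ be a map from $X$ to a Hilbert space $H$ with $\langle \Phi(x), \Phi(y) \rangle = e^{-d(x, y)}$. Then
$$
\Mag(X) = \min \{ \lVert g \rVert^2 \mid g \in H, \ \langle g, \Phi(x) \rangle = 1 \text{ for all } x \in X \}.
$$
\end{lem}

\begin{proof}
By \eqref{eq:variational}, $\Mag(X)$ is the squared norm of the functional $\sum_x w_x\Phi(x) \mapsto \sum_x w_x$ on the span of $\Phi(X)$. Apply the Riesz representation theorem.
\end{proof}

\subsection{Subsets of Hilbert spaces}

For $s, t > 0$, put
$$
\rho_t(s) = \frac{t}{\sqrt{4\pi}} \, s^{-3/2} e^{-t^2/(4s)}.
$$
This is the probability density of $t^2/(2\xi^2)$, where $\xi$ is a standard Gaussian variable. The classical subordination formula states that
\begin{equation} \label{eq:subordination}
e^{-t\sqrt{u}} = \int_0^\infty e^{-su}\rho_t(s) \, ds \qquad (u \ge 0).
\end{equation}

\begin{lem}[\cite{M2}] \label{lem:t_times_mag}
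If $X$ is a subset of a Hilbert space, then $t \, \Mag(tX)$ is monotonically increasing.
\end{lem}

\begin{proof}
The kernel $K_s = (e^{-s\lVert x - y \rVert^2})_{x, y \in X}$ is positive semidefinite, and $\rho_t(s)/t$ decreases in $t$. Hence $\langle w, Z_{tX}w \rangle/t = \int_0^\infty \langle w, K_sw \rangle (\rho_t(s)/t) \, ds$ decreases in $t$ for each $w$. Now use \eqref{eq:variational}.
\end{proof}


\section{The case of a fixed dimension}
\label{sec:finite_dimension}

The proof of Theorem \ref{thm:main_dilation} (a) has two parts. We first bound magnitude by the expected number of blocks of a random partition. We then bound that number by the maximum diversity of a dilate.

\subsection{The first part of the proof}

Let $X \subset L_1$ be finite. For non-empty $S \subset X$, put
$$
W(S) = \int_0^1 \Big( \max_{x \in S} x(u) - \min_{x \in S} x(u) \Big) du.
$$
Note that $W(\{ x, y \}) = d(x, y)$. Take a Poisson point process of intensity $1$ on $[0, 1] \times \R$. Each of its points $(u, v)$ cuts $X$ into $\{ x \mid x(u) \le v \}$ and $\{ x \mid x(u) > v \}$. The number of cuts which divide $S$ into two non-empty parts is a Poisson variable with mean $W(S)$. Let $\mathcal{P}$ be the random partition of $X$ in which two points share a block when no cut separates them. We write $\mathcal{N}(S)$ for the number of blocks which meet $S$.

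\begin{lem} \label{lem:partition}
We have $\Mag(X) \le \E\mathcal{N}(X)$. Moreover, $\E\mathcal{N}(S) \le e^{W(S)}$ for every non-empty $S \subset X$.
\end{lem}

\begin{proof}
Two points $x, y$ share a block with probability $e^{-d(x, y)}$. Writing $w(C) = \sum_{x \in C} w_x$, we therefore have, for every $w \in \R^X$,
$$
2\langle \1, w \rangle - \langle w, Z_Xw \rangle
= \E \sum_{C \in \mathcal{P}} \big( 2w(C) - w(C)^2 \big)
\le \E\mathcal{N}(X).
$$
If exactly $k$ cuts divide $S$, then $\mathcal{N}(S) \le 2^k$. A Poisson variable $k$ with mean $W(S)$ satisfies $\E 2^k = e^{W(S)}$.
\end{proof}

\begin{rem}
Representing $e^{-d}$ by a random partition is a familiar device in machine learning \cite{RR}. Exponential upper bounds for magnitude related to Lemma \ref{lem:partition} were obtained by other methods in \cite{M3,Pen}.
\end{rem}

\subsection{The second part of the proof}

We write $B(y, r) = \{ x \in X \mid d(x, y) \le r \}$.

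\begin{prop} \label{prop:blocks}
Let $X \subset L_1$ be finite and $\kappa \ge 2$. Suppose that $W(B(y, r)) \le \kappa r$ for all $y \in X$ and $r \ge 0$. Then $\E\mathcal{N}(X) \le \Div(tX)$ for all $t \ge 6\kappa$.
\end{prop}

\begin{proof}
Let $\mu$ be the vector given by Lemma \ref{lem:diversity} for $tX$. In each block $C$, choose points $a_C, b_C$ with $d(a_C, b_C) = \diam \, C$. The entries of $Z_{tX}\mu$ at $a_C$ and $b_C$ are at least $1$. Averaging these two entries and summing over the blocks, we get
$$
\mathcal{N}(X) \le \sum_{y \in X} \mu_y Q(y),
\qquad
Q(y) = \sum_{C \in \mathcal{P}} \frac{e^{-td(y, a_C)} + e^{-td(y, b_C)}}{2}.
$$
It therefore suffices to prove $\E Q(y) \le 1$ for each $y \in X$. Fix $y$, and put
$$
L = \max_{x \in X} e^{-d(x, y)} \big( 1 - e^{-td(x, y)} \big).
$$
Write $Q(y) = Q_0 + Q_1$, where $Q_0$ is the term of the block $C_0$ containing $y$.

The inequality $e^{-u} + e^{-v} \le 1 + e^{-u - v}$ for $u, v \ge 0$ and the triangle inequality give
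$$
Q_0 \le 1 - \frac{1}{2}\big( 1 - e^{-t \, \diam \, C_0} \big).
$$
A given point $x$ lies in $C_0$ with probability $e^{-d(x, y)}$, and in that event $\diam \, C_0 \ge d(x, y)$. Hence
\begin{equation} \label{eq:own_block}
\E Q_0 \le 1 - \frac{L}{2}.
\end{equation}

For the remaining blocks, we have
$$
Q_1 \le \sum_{C \neq C_0} e^{-td(y, C)}
= \int_0^\infty te^{-tr} \big( \mathcal{N}(B(y, r)) - 1 \big) dr.
$$
The function
$$
h(r) = e^r \cdot \frac{e^{\kappa r} - 1}{r} \cdot \frac{r}{1 - e^{-tr}}
$$
is increasing on $(0, \infty)$, since each of its three factors is. Given $r > 0$, let $r_* \le r$ be the largest distance from $y$ to a point of $B(y, r)$, so that $B(y, r) = B(y, r_*)$. If $r_* > 0$, then Lemma \ref{lem:partition} gives
$$
\E\mathcal{N}(B(y, r)) - 1
\le e^{\kappa r_*} - 1
= h(r_*) e^{-r_*}(1 - e^{-tr_*})
\le L h(r).
$$
If $r_* = 0$, then the left-hand side is $0$ and the same bound holds. Consequently,
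\begin{align*}
\E Q_1
&\le L \sum_{k = 1}^\infty \int_0^\infty te^{-ktr} \big( e^{(\kappa + 1)r} - e^r \big) dr
= L \sum_{k = 1}^\infty \frac{\kappa t}{(kt - \kappa - 1)(kt - 1)}.
\end{align*}
From $t \ge 6\kappa \ge 12$ we get $kt - \kappa - 1 \ge \frac{3}{4}kt$ and $kt - 1 \ge \frac{11}{12}kt$. Thus
$$
\E Q_1 \le L \cdot \frac{1}{6} \cdot \frac{16}{11} \cdot \frac{\pi^2}{6} \le \frac{L}{2}.
$$
Together with \eqref{eq:own_block}, this proves $\E Q(y) \le 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_dilation} (a)]
By taking suprema, we may assume that $X$ is a finite subset of an $n$-dimensional subspace $V \subset L_1$. Take an Auerbach basis $e_1, \ldots, e_n$ of $V$, that is, a basis of unit vectors whose coordinate functionals have norm $1$. If $d(x, y) \le r$, then $|x - y| \le r\sum_i |e_i|$ almost everywhere. Hence $W(B(y, r)) \le 2nr$, and we apply Lemma \ref{lem:partition} and Proposition \ref{prop:blocks} with $\kappa = 2n$.

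The space $\ell_2^n$ embeds isometrically in $L_1$ by $x \mapsto \sqrt{\pi/2} \, \langle x, \xi \rangle$, where $\xi$ is a standard Gaussian vector defined on $[0, 1]$. For this embedding,
$$
W(B(y, r)) \le 2r\sqrt{\pi/2} \ \E\lVert \xi \rVert \le \sqrt{2\pi n} \, r.
$$
We can thus take $\kappa = \sqrt{2\pi n}$, and $6\sqrt{2\pi} < 16$.
\end{proof}

The upper and lower \textit{magnitude dimensions} of $X$ are the upper and lower limits of $\log\Mag(tX)/\log t$ as $t \to \infty$.

\begin{cor} \label{cor:dimension}
For a compact subset of a finite-dimensional normed space of negative type, the upper and lower magnitude dimensions equal the upper and lower Minkowski dimensions, respectively.
\end{cor}

\begin{proof}
For any compact metric space, the upper and lower limits of $\log\Div(tX)/\log t$ are the upper and lower Minkowski dimensions \cite[Theorem 7.1]{M2}. By Theorem \ref{thm:main_dilation} (a), we have $\Div(tX) \le \Mag(tX) \le \Div(12ntX)$.
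\end{proof}

\subsection{Optimality of the order}

The examples in \cite{GT,K,Pen} consist of two parts on which the weighting is constant. Here we use four parts, and let their size grow.

\begin{proof}[Proof of Theorem \ref{thm:main_dilation} (b)]
Let $N$ be a positive integer, and let $m$ be the least integer with $3^m > 8N$, so that $3^m \le 24N$. Since $(3^m - 1)/2 \ge 4N$, we can choose pairwise non-proportional non-zero linear forms $\lambda_x$ on $\mathbb{F}_3^m$ indexed by
$$
x = (a, i) \in Y_N = \{ 0, 1, 2, 3 \} \times \{ 1, \ldots, N \}.
$$
Let $E_x$ be the preimage under $\lambda_x$ of an $a$-element subset of $\mathbb{F}_3$. For the uniform probability measure on $\mathbb{F}_3^m$, the event $E_x$ has probability $a/3$, and these events are pairwise independent. For each $x = (a, i)$, add to $\mathbb{F}_3^m$ a new atom, of mass $1$ if $a \le 2$ and of mass $2$ if $a = 3$. Identify $x$ with the indicator function of the union of $E_x$ and its atom.

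This realizes $Y_N$ in the $L_1$-space of at most $28N$ atoms, and hence in $\ell_1^{28N}$. The distance between distinct points $(a, i)$ and $(b, j)$ is
$$
D(a, b) = A(a) + A(b) - \frac{2ab}{9},
\qquad
(A(0), \ldots, A(3)) = \Big( 1, \frac{4}{3}, \frac{5}{3}, 3 \Big).
$$
Put $k_t(a, b) = e^{-tD(a, b)}$. For $w \in \R^{Y_N}$ and $v_a = \sum_i w_{(a, i)}$, we have
\begin{equation} \label{eq:four_parts}
\langle w, Z_{tY_N}w \rangle
= \langle v, k_tv \rangle + \sum_{(a, i)} \big( 1 - k_t(a, a) \big) w_{(a, i)}^2.
\end{equation}
The $4 \times 4$ matrix $(e^{2ab/9})$ is positive semidefinite by its power series, and it is an invertible Vandermonde matrix. Hence $k_1$ is positive definite. By \eqref{eq:variational} and \eqref{eq:four_parts}, we get $\Mag(Y_N) \le M_0$, where $M_0 = \langle \1, k_1^{-1}\1 \rangle$ does not depend on $N$.

Next, let $(u_0, \ldots, u_3) = (-1, 3, -3, 1)$ and $w_{(a, i)} = u_ae^{tA(a)}/N$. We have $\sum_a u_aA(a) = 1$, and $\sum_a u_aa^l = 0$ for $l = 0, 1, 2$. Therefore, as $t \to 0$,
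\begin{align*}
\langle \1, w \rangle &= t + O(t^2), &
\langle w, Z_{tY_N}w \rangle &= \sum_{a, b} u_au_be^{2tab/9} + O(t/N) = O(t^3 + t/N),
\end{align*}
with constants independent of $N$. Take $t = K/N$ with $N \ge K^2$, so that $t \le 1/K$ and $t^3 \le t/N$. For all large $K$, \eqref{eq:variational} gives $\Mag(\frac{K}{N}Y_N) \ge c_0K$ with an absolute constant $c_0 > 0$. Fix such a $K$ with $c_0K > M_0$. Then $X = \frac{K}{N}Y_N$ satisfies $\Mag(\frac{N}{K}X) < \Mag(X)$. It remains to take $N = \lfloor n/28 \rfloor$.
\end{proof}


\section{Compact sets with computable magnitude functions}
\label{sec:construction}

We now let the parameter $a$ of the preceding example range over an interval. Analytic continuation in $a$ will show that an arbitrarily small piece of the resulting space already carries all of its magnitude.

\subsection{The general construction}

Let $A, y_1, \ldots, y_m : \R \to \R$ be real analytic functions vanishing at $0$. Assume that $A'(0) > 0$, and that $y_j(a) \ge 0$ for small $a > 0$. We put $y = (y_1, \ldots, y_m)$ and
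\begin{equation} \label{eq:D}
D(a, b) = A(a) + A(b) - \langle y(a), y(b) \rangle.
\end{equation}
By choosing first $c > 0$ large and then $a_0 > 0$ small, we can arrange that
$$
A(a) > 0, \qquad
\sum_j y_j(a) \le cA(a), \qquad
0 \le cy_j(a) \le 1
$$
for $0 < a < a_0$. In particular, $D(a, b) \ge A(b) > 0$ for $a, b \in (0, a_0)$. Let $I$ be the set of rational numbers in $(0, a_0)$.

\begin{lem} \label{lem:embedding}
For $p \in \{ 1, 2 \}$, there are elements $f_x \in L_p$ indexed by $x = (a, i) \in I \times \N$ such that $\lVert f_{(a, i)} \rVert_p^p = A(a)$, and
$$
\lVert f_{(a, i)} - f_{(b, l)} \rVert_p^p = D(a, b)
\qquad \text{whenever } (a, i) \neq (b, l).
$$
\end{lem}

\begin{proof}
For each $j$, take a probability space $\Omega_j$ with independent events $E_{x, j}$ of probability $cy_j(a)$, where $x = (a, i)$ runs over $I \times \N$. Multiply its measure by $1/(2c^2)$. Form the disjoint union of $\Omega_1, \ldots, \Omega_m$ and of one atom for each $x = (a, i)$, of mass $A(a) - \sum_j y_j(a)/(2c) > 0$.

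Let $S_x$ be the union of $E_{x, 1}, \ldots, E_{x, m}$ and the atom of $x$. Then $S_{(a, i)}$ has measure $A(a)$. For distinct indices, $S_{(a, i)} \cap S_{(b, l)}$ has measure $\langle y(a), y(b) \rangle/2$. So the indicator functions $f_x$ of the sets $S_x$ have the required norms and distances. They span a separable subspace, which embeds isometrically in $L_p[0, 1]$.
\end{proof}

\begin{prop} \label{prop:realization}
Let $p \in \{ 1, 2 \}$ and $k_t(a, b) = \exp(-tD(a, b)^{1/p})$. Suppose that for each $t > 0$ we are given a Hilbert space $H_t$ and a map $\phi_t : (0, a_0) \to H_t$ such that:
\begin{itemize}
\item[(i)]
$\langle \phi_t(a), \phi_t(b) \rangle = k_t(a, b)$ for all $a, b$;

\item[(ii)]
$a \mapsto \langle g, \phi_t(a) \rangle$ is real analytic for every $g \in H_t$.
\end{itemize}
Then there is a countable compact set $X \subset L_p$ such that, for all $t > 0$,
\begin{equation} \label{eq:realization}
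\Mag(tX) = \min \{ \lVert g \rVert^2 \mid g \in H_t, \ \langle g, \phi_t(a) \rangle = 1 \text{ for all } a \in (0, a_0) \}.
\end{equation}
\end{prop}

\begin{proof}
Denote the right-hand side by $M(t)$. We regard $I \times \N$ as a subset of $L_p$ by Lemma \ref{lem:embedding}. For $x = (a, i)$, define
$$
\Phi_t(x) = \big( \phi_t(a), \sqrt{1 - k_t(a, a)} \, e_x \big) \in H_t \oplus \ell_2(I \times \N),
$$
where $(e_x)$ is the standard basis. Then $\langle \Phi_t(x), \Phi_t(x') \rangle = e^{-td(x, x')}$ for all $x, x'$. Applying Lemma \ref{lem:interpolation} to vectors of the form $(g, 0)$, we see that $\Mag(tY) \le M(t)$ for every $Y \subset I \times \N$.

For a positive integer $j$, put $I_j = I \cap (0, 1/j)$. We claim that $(\phi_t(a), 0)$ lies in the closed affine hull of $\Phi_t(I_j \times \N)$ for every $a \in (0, a_0)$. For $a \in I_j$, it is the limit of the averages of $\Phi_t(a, 1), \ldots, \Phi_t(a, l)$ as $l \to \infty$. If $\langle g, \phi_t(\cdot) \rangle$ is constant on $I_j$, then it is constant on $(0, a_0)$ by (ii). Hence every $\phi_t(a)$ lies in the closed affine hull of $\phi_t(I_j)$, and the claim follows.

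Enumerate $I = \{ q_1, q_2, \ldots \}$. By the claim, for $l \le j$ and $t \in [1/j, j]$ there is a finitely supported vector $w$ on $I_j \times \N$ with
\begin{equation} \label{eq:affine_approximation}
\sum_x w_x = 1,
\qquad
\Big\lVert \sum_x w_x\Phi_t(x) - (\phi_t(q_l), 0) \Big\rVert < \frac{1}{j}.
\end{equation}
For fixed $w$, the square of this norm is continuous in $t$ by (i). By the compactness of $[1/j, j]$, there is thus a finite set $Y_j \subset I_j \times \N$ such that, for all $l \le j$ and $t \in [1/j, j]$, some $w$ supported on $Y_j$ satisfies \eqref{eq:affine_approximation}.

Let $Y = \bigcup_j Y_j$ and fix $t > 0$. Suppose that $\tilde{g} = (g, g')$ satisfies $\langle \tilde{g}, \Phi_t(x) \rangle = 1$ for all $x \in Y$. For each $l$, \eqref{eq:affine_approximation} gives $|\langle g, \phi_t(q_l) \rangle - 1| \le \lVert \tilde{g} \rVert/j$ for all large $j$. So $\langle g, \phi_t(\cdot) \rangle = 1$ on $I$, and hence on $(0, a_0)$. Therefore $\lVert \tilde{g} \rVert^2 \ge M(t)$, and Lemma \ref{lem:interpolation} yields $\Mag(tY) = M(t)$.

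Finally, the finite sets $Y_j$ shrink to $0 \in L_p$, because $A(a) \to 0$ as $a \to 0$. Hence $X = Y \cup \{ 0 \}$ is compact and contains $Y$ as a dense subset.
\end{proof}

\subsection{Return probabilities of random walks}

Let $(\nu_j)_{j \in \Z \setminus \{ 0 \}}$ be non-negative numbers, only finitely many of which are non-zero. The \textit{random walk with rates $\nu_j$} is $\Lambda_s = \sum_j j\Pi_s^{(j)}$, where the $\Pi^{(j)}$ are independent Poisson processes of rates $\nu_j$. For $\theta \in \R$, we have
\begin{equation} \label{eq:Laplace}
\E e^{\theta\Lambda_s} = e^{s\psi(\theta)},
\qquad
\psi(\theta) = \sum_j \nu_j(e^{j\theta} - 1).
\end{equation}
Its \textit{mean} is $\psi'(0) = \sum_j j\nu_j$.

\begin{thm} \label{thm:walk}
Let $(\Lambda_s)$ be such a random walk with non-zero mean, and put $R(s) = \Prob(\Lambda_s = 0)$. There are countable compact sets $X^{(1)} \subset L_1$ and $X^{(2)} \subset L_2$ such that, for all $t > 0$,
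\begin{align*}
\frac{1}{\Mag(tX^{(1)})} &= R(t), &
\frac{1}{\Mag(tX^{(2)})} &= \int_0^\infty R(s)\rho_t(s) \, ds.
\end{align*}
\end{thm}

\begin{proof}
Replacing $\Lambda$ by $-\Lambda$ if necessary, we assume $\psi'(0) < 0$. Take $A = -\psi$, and take $y_j(a) = \mathrm{sgn}(j)\sqrt{\nu_j}(e^{ja} - 1)$ for each $j$ with $\nu_j > 0$. These functions satisfy our standing assumptions. The identity
$$
(e^{ja} - 1) + (e^{jb} - 1) + (e^{ja} - 1)(e^{jb} - 1) = e^{j(a + b)} - 1
$$
shows that $D(a, b) = -\psi(a + b)$. Define a probability measure $\mu_t$ on $\Z$ by
$$
\mu_t(\lambda) =
\begin{cases}
\Prob(\Lambda_t = \lambda) & (p = 1), \\
\int_0^\infty \Prob(\Lambda_s = \lambda)\rho_t(s) \, ds & (p = 2).
\end{cases}
$$
By \eqref{eq:Laplace} and \eqref{eq:subordination}, we have $\sum_\lambda e^{(a + b)\lambda}\mu_t(\lambda) = k_t(a, b)$ for $a, b \in (0, a_0)$. So the functions $\phi_t(a) : \lambda \mapsto e^{a\lambda}$ belong to $H_t = L_2(\Z, \mu_t)$ and satisfy (i) of Proposition \ref{prop:realization}. For $g \in H_t$,
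$$
\langle g, \phi_t(a) \rangle = \sum_{\lambda \in \Z} g(\lambda)\mu_t(\lambda)z^\lambda,
\qquad z = e^a.
$$
By the Cauchy--Schwarz inequality, this Laurent series converges absolutely for $1 < |z| < e^{a_0}$, which proves (ii).

The series is identically $1$ if and only if $g(0)\mu_t(0) = 1$ and $g(\lambda)\mu_t(\lambda) = 0$ for $\lambda \neq 0$. We have $\mu_t(0) > 0$, since the walk stays at $0$ up to any given time with positive probability. So exactly one $g \in H_t$ has this property, and $\lVert g \rVert^2 = 1/\mu_t(0)$. Now \eqref{eq:realization} completes the proof.
\end{proof}


\section{The case of unrestricted dimension}
\label{sec:shape}

\subsection{Walks with prescribed return probabilities}

We use a walk which drifts quickly to the left, and which on rare occasions makes a long jump to the right. The length of that jump determines when the walk passes through $0$ again.

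\begin{lem} \label{lem:prescribed}
Let $g : \R \to [0, \infty)$ be continuous with compact support in $(0, \infty)$. For all large integers $N$, there is a random walk with non-zero mean whose return probability has the form
$$
R_N(s) = e^{-(N + \eta_N)s} + N^{-3}g_N(s),
$$
where $\eta_N \ge 0$, and $g_N \to g$ uniformly on $(0, \infty)$ as $N \to \infty$.
\end{lem}

\begin{proof}
Let $g$ be supported in $[\alpha, \beta] \subset (0, \infty)$, and let $N > \max\{ 1/\alpha, \beta^4 \}$. Take the rates
$$
\nu_{-1} = N,
\qquad
\nu_j = \frac{1}{N^2(j + 1)} \, g\Big( \frac{j + 1}{N} \Big) \quad (j \ge 1),
$$
and $\nu_j = 0$ otherwise. Put $\eta_N = \sum_{j \ge 1} \nu_j = O(N^{-2})$, and define $g_N$ by the formula in the statement. The first term there is the probability that no jump occurs up to time $s$. Hence $N^{-3}g_N(s)$ is the probability that $\Lambda_s = 0$ and at least one jump to the right has occurred. For large $N$,
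$$
\psi(1/N) \le N(e^{-1/N} - 1) + e^\beta\eta_N \le -\frac{1}{2}.
$$
Since $\psi$ is convex and $\psi(0) = 0$, the mean $\psi'(0)$ is negative.

Suppose first that $s \ge N^{1/4}$. Then $g(s) = 0$, and
$$
0 \le g_N(s) \le N^3 \, \E e^{\Lambda_s/N} \le N^3e^{-N^{1/4}/2} \longrightarrow 0.
$$

Suppose next that $s \le N^{1/4}$. The probability of two or more jumps to the right is at most $(\eta_Ns)^2 = O(N^{-7/2})$. The probability that $\Lambda_s = 0$ with exactly one jump to the right is
$$
e^{-\eta_Ns} \sum_{j \ge 1} s\nu_j \, e^{-Ns}\frac{(Ns)^j}{j!}
= N^{-3}e^{-\eta_Ns} \, \E \, g(\Pi/N),
$$
where $\Pi$ is a Poisson variable with mean $Ns$. Here $e^{-\eta_Ns} \to 1$ uniformly. The variable $\Pi/N$ has mean $s$ and variance at most $N^{-3/4}$. As in the approximation theorem of Sz\'asz \cite{Sz}, Chebyshev's inequality and the uniform continuity of $g$ give $\E \, g(\Pi/N) - g(s) \to 0$ uniformly for $s \le N^{1/4}$.
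\end{proof}

\subsection{The classification of shapes}

We begin with three observations on $\ell_p$-shapes.
\begin{enumerate}
\item[(S1)]
A positive continuous function is an $\ell_p$-shape as soon as it is a uniform limit of $\ell_p$-shapes on each compact interval. This follows by a diagonal argument.

\item[(S2)]
The magnitude function of the set $X^{(p)}$ in Theorem \ref{thm:walk} is an $\ell_p$-shape. Indeed, it is continuous by the formula there. It is also the increasing limit of the continuous magnitude functions of finite sets exhausting $X^{(p)}$. Dini's theorem makes the convergence locally uniform.

\item[(S3)]
A linear combination of $\ell_p$-shapes with positive coefficients is an $\ell_p$-shape. To see this, let $X, X' \subset \ell_p^n$ be finite, and take the union of $k$ translates of $X$ and $k'$ translates of $X'$. As the translates move apart, the similarity matrix tends to a block diagonal one. So the magnitude function tends to $k\Mag(tX) + k'\Mag(tX')$ locally uniformly. Now use (S1) and the freedom to multiply by constants.
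\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main_shape}]
(a)
Given a compact interval $J \subset (0, \infty)$, choose $g$ in Lemma \ref{lem:prescribed} with $g = 1/F$ on $J$. Then $N^3R_N \to 1/F$ uniformly on $J$. Each $1/(N^3R_N)$ is an $\ell_1$-shape by (S2), so $F$ is one by (S1).

(b)
The condition is necessary by Lemma \ref{lem:t_times_mag}. To prove that it is sufficient, let $g \neq 0$ be as in Lemma \ref{lem:prescribed}. By \eqref{eq:subordination},
$$
\Big| N^3\int_0^\infty R_N(s)\rho_t(s) \, ds - \int_0^\infty g(s)\rho_t(s) \, ds \Big|
\le N^3e^{-t\sqrt{N}} + \sup_{s > 0}|g_N(s) - g(s)|.
$$
By (S1) and (S2), the reciprocal of $\int_0^\infty g(s)\rho_t(s) \, ds$ is an $\ell_2$-shape. Now let $g(s)\,ds$ concentrate at two points $s_1, s_2 > 0$ with suitable masses. We find that the reciprocal of
$$
t \big( e^{-t^2/(4s_1)} + \gamma e^{-t^2/(4s_2)} \big)
$$
is an $\ell_2$-shape for every $\gamma \ge 0$. Letting $s_1 \to \infty$, we conclude that $1/t$ and $S_{\lambda, \tau}(t)/t$ are $\ell_2$-shapes for all $\lambda, \tau > 0$, where
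$$
S_{\lambda, \tau}(t) = \frac{1}{1 + e^{-\lambda(t^2 - \tau^2)}}.
$$

Suppose that $U(t) = tF(t)$ is monotonically increasing, and let $J = [\alpha, \beta] \subset (0, \infty)$. Put
$$
U_\lambda(t) = U(\alpha) + \int_\alpha^\beta S_{\lambda, \tau}(t) \, dU(\tau).
$$
Approximating the integral by Riemann--Stieltjes sums, we see from (S1) and (S3) that $U_\lambda(t)/t$ is an $\ell_2$-shape. For $t, \tau \in J$ with $|t - \tau| \ge \delta$, the value $S_{\lambda, \tau}(t)$ differs from the indicator of $\{ \tau < t \}$ by at most $e^{-2\lambda\alpha\delta}$. By the uniform continuity of $U$ on $J$, the mass of $dU$ on $J \cap (t - \delta, t + \delta)$ tends to $0$ with $\delta$, uniformly in $t$. Hence $U_\lambda \to U$ uniformly on $J$ as $\lambda \to \infty$, and $F$ is an $\ell_2$-shape by (S1).
\end{proof}

\begin{rem}
The proof gives no useful bound on the dimension or on the number of points. We do not know the optimal Euclidean threshold in Theorem \ref{thm:main_dilation}, and in particular whether it is $1$ for $n = 2, 3$. Theorem \ref{thm:main_dilation} and Lemma \ref{lem:t_times_mag} do show that $\Mag(tX) \ge \Mag(X)/(16\sqrt{n})$ for all compact $X \subset \ell_2^n$ and $t \ge 1$. So a decrease by a factor $K$ requires dimension at least $(K/16)^2$.
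\end{rem}


\section{The continuity of magnitude functions}
\label{sec:continuity}

\subsection{Continuity in Hilbert spaces}

We prove a dimension-free substitute for the right inequality in \eqref{eq:Meckes}.

\begin{thm} \label{thm:growth}
For any subset $X$ of a Hilbert space and $t \ge 1$, we have
$$
2 + \log\Mag(tX) \le t^2 \big( 2 + \log\Mag(X) \big).
$$
\end{thm}

\begin{proof}
We may assume that $X$ is finite. Put $M(t) = \Mag(tX)$. It suffices to prove $tM'(t)/M(t) \le 2(2 + \log M(t))$, and by rescaling it suffices to do so at $t = 1$. Let $w$ be the weighting of $X$, and put
$$
M = M(1), \quad
\rho = \rho_1, \quad
K_s = (e^{-s\lVert x - y \rVert^2})_{x, y \in X}, \quad
G(s) = \langle w, K_sw \rangle \ge 0.
$$
By \eqref{eq:subordination}, we have $\int_0^\infty K_sw \, \rho(s) \, ds = \1$, and $G(s)\rho(s) \, ds/M$ is a probability measure. We denote this measure by $\omega$. The derivative of $M(t)$ is $-\langle w, (dZ_{tX}/dt)w \rangle$ at $t = 1$, so differentiating $\rho_t$ gives
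\begin{equation} \label{eq:log_derivative}
\frac{M'(1)}{M} = \int_0^\infty \frac{1}{2s} \, d\omega(s) - 1.
\end{equation}

We claim that $G(s) \le e^{9s/4}M^2$. Put $f_s = K_sw$. By the Cauchy--Schwarz inequality, $f_sf_s^{\mathsf{T}} \le G(s)K_s$ as quadratic forms. Write $\circ$ for the entrywise product. Since $K_s \circ K_r = K_{s + r}$, the Schur product theorem gives
$$
(f_s \circ f_r)(f_s \circ f_r)^{\mathsf{T}} \le G(s)G(r)K_{s + r}.
$$
Hence $\langle w, f_s \circ f_r \rangle \le \sqrt{G(s)G(r)G(s + r)}$. When we integrate against $\rho(r) \, dr$, the left-hand side becomes $\langle w, f_s \rangle = G(s)$. Another use of the Cauchy--Schwarz inequality then yields
$$
G(s) \le M \int_0^\infty G(s + r)\rho(r) \, dr.
$$
We have $(\log\rho)'(r) = \frac{1}{4r^2} - \frac{3}{2r} \ge -\frac{9}{4}$, and so $\rho(r) \le e^{9s/4}\rho(s + r)$. This proves the claim.

Under $\rho(s) \, ds$, the variable $1/(2s)$ is the square of a standard Gaussian variable. It therefore exceeds $v$ with probability at most $e^{-v/2}$. By the claim,
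$$
\omega\big( \{ s \mid 1/(2s) > v \} \big) \le e^{9/8}Me^{-v/2} \qquad (v \ge 1).
$$
Put $v_0 = \frac{9}{4} + 2\log M$. We integrate over $v$, using this bound for $v \ge v_0$ and the bound $1$ for $v < v_0$. The integral in \eqref{eq:log_derivative} is then at most $v_0 + 2$. Thus $M'(1)/M \le \frac{13}{4} + 2\log M$, which is enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_continuity} (a)]
Put $M(t) = \Mag(tX)$. By Lemma \ref{lem:t_times_mag} and Theorem \ref{thm:growth}, if $M$ is finite at one point, then it is finite everywhere. In that case, for $0 < s \le t$,
$$
-\log\frac{t}{s} \le \log M(t) - \log M(s) \le \Big( \frac{t^2}{s^2} - 1 \Big)\big( 2 + \log M(s) \big).
$$
Hence $M$ is locally bounded and locally Lipschitz.
\end{proof}

\subsection{Compact subsets of $L_1$ without continuity}

We apply Proposition \ref{prop:realization} with $H_t$ a Fock space. Let $\mathcal{F}_t^m$ be the Hilbert space of entire functions $G(z) = \sum_\alpha c_\alpha z^\alpha$ on $\C^m$ with real coefficients such that
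$$
\lVert G \rVert^2 = \sum_\alpha \frac{\alpha! \, c_\alpha^2}{t^{|\alpha|}} < \infty.
$$
For $v \in \R^m$, the function $\varepsilon_v(z) = \exp(t\sum_j v_jz_j)$ satisfies $\langle G, \varepsilon_v \rangle = G(v)$. The Cauchy--Schwarz inequality gives $|G(z)| \le \lVert G \rVert e^{t|z|^2/2}$. For $m = 1$, integration in polar coordinates shows that $\lVert G \rVert^2$ is the integral of $\frac{t}{\pi}|G(z)|^2e^{-t|z|^2}$ over $\C$.

For any $A$ and $y$ as in \S\ref{sec:construction}, the map $\phi_t(a) = e^{-tA(a)}\varepsilon_{y(a)}$ satisfies the assumptions of Proposition \ref{prop:realization} with $p = 1$. We obtain a countable compact $X \subset L_1$ with
\begin{equation} \label{eq:Fock}
\Mag(tX) = \min \{ \lVert G \rVert^2 \mid G \in \mathcal{F}_t^m, \ G(y(a)) = e^{tA(a)} \text{ for all } a \in (0, a_0) \}.
\end{equation}
If $A$ and $y$ are entire, then the condition on $G$ extends to all $a \in \C$.

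\begin{proof}[Proof of Theorem \ref{thm:main_continuity} (c)]
Take $m = 1$, $A(a) = a$ and $y(a) = e^a - 1$. The condition in \eqref{eq:Fock} is $G(e^a - 1) = e^{ta}$. Its left-hand side has period $2\pi i$, so $t$ must be an integer. If $t$ is a positive integer, then the polynomial $G(z) = (1 + z)^t$ is a solution.
\end{proof}

For (b), we use the classical fact that the lattice $\Z + i\Z$ has critical density for the Fock space with $t = \pi$ \cite{Per}. Let $\sigma$ be the Weierstrass sigma function of this lattice. It is entire, has real Taylor coefficients, and has simple zeros exactly at the lattice points, with $\sigma'(0) = 1$. The function $|\sigma(z)|e^{-\pi|z|^2/2}$ is doubly periodic, and hence bounded (see \cite{Z}). We put
$$
f(z) = \frac{\sigma(z)}{1 - z^2}.
$$
This function is entire, with $f(0) = 0$ and $f'(0) = 1$. It belongs to $\mathcal{F}_\pi^1$, because $|z|^{-4}$ is integrable at infinity.

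\begin{lem} \label{lem:uniqueness}
Let $0 < t < \pi$. If $P \in \mathcal{F}_t^2$ satisfies $P(a, f(a)) = 0$ for all $a \in \C$, then $P = 0$.
\end{lem}

\begin{proof}
Suppose that $P \neq 0$, and write $P(z_1, z_2) = \sum_{l \ge k} P_l(z_1)z_2^l$ with $P_k \neq 0$. By the definition of the norm, $P_k \in \mathcal{F}_t^1$. Since $f$ is not identically zero, the entire function $P/z_2^k$ also vanishes at $(a, f(a))$ for all $a$. Hence $P_k$ vanishes at the zeros of $f$, that is, on $(\Z + i\Z) \setminus \{ \pm 1 \}$. Jensen's formula and the bound $|P_k(z)| \le \lVert P_k \rVert e^{t|z|^2/2}$ give
$$
\sum_{\substack{\lambda \in \Z + i\Z \\ 1 < |\lambda| < r}} \log\frac{r}{|\lambda|} \le \frac{tr^2}{2} + O(1)
$$
as $r \to \infty$. The left-hand side is $\pi r^2/2 + O(r)$, which contradicts $t < \pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_continuity} (b)]
Take $m = 2$, $A = f$ and $y(a) = (a, f(a))$. For every $t$, the function $G_0(z) = \varepsilon_{(0, 1)}(z) = e^{tz_2}$ satisfies the condition in \eqref{eq:Fock}, and $\lVert G_0 \rVert^2 = e^t$. Hence $\Mag(tX) \le e^t$. If $t < \pi$, then $G_0$ is the only solution by Lemma \ref{lem:uniqueness}, and so $\Mag(tX) = e^t$.

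Now let $t = \pi$. The function $P(z) = z_2 - f(z_1)$ belongs to $\mathcal{F}_\pi^2$ and vanishes at every $y(a)$. Moreover, $\langle P, G_0 \rangle = P(0, 1) = 1$. Using the solution $G_0 - P/\lVert P \rVert^2$ in \eqref{eq:Fock}, we obtain
$$
\Mag(\pi X) \le e^\pi - \frac{1}{\lVert P \rVert^2} < e^\pi = \lim_{t \uparrow \pi}\Mag(tX).
$$
This completes the proof.
\end{proof}


\end{document}
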